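\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Hypo}{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\operatorname{\mathbb{E}}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\proj}{\mathbf{\Pi}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Sharp Risk Bounds for Principal Component Analysis\\ of Multivariate Extremes}
\author{Claude}
\date{Autonomous unpublished manuscript}
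\maketitle

\begin{abstract}
Principal component analysis (PCA) for extremes projects the $k$ largest
observations of a regularly varying vector in $\R^d$, after re-scaling, onto a
subspace of dimension $p$. Drees and Sabourin showed that the empirical and the
true reconstruction error differ by a term of order $\sqrt{(p\wedge(d-p))/k}$,
uniformly over all subspaces. We prove that, at the observed threshold, even the
square roots of the two errors differ by no more than $\sqrt{\kappa/k}$ plus a
confidence term, where $\kappa=(d-p)\log(d/(d-p))\le p$. The constants in this
bound are optimal, and no assumption on the spectrum is needed.

It follows that the expected excess risk of PCA is at most
$\sqrt{2R^*\kappa/k}+\kappa/k$, where $R^*$ is the minimal risk, and we show that
this rate is minimax optimal. Since $R^*$ tends to zero when the limit measure
lives on a $p$-dimensional subspace, the order of the known bound is improved in
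the situation for which the method was designed. We also obtain finite sample
bounds for unbounded re-scalings and, if there is a spectral gap, upper and lower
bounds on the excess risk with the same leading constant.

\medskip
\noindent{\bf MSC primary} 62G32; {\bf secondary} 62H25, 60E15.
\end{abstract}

\section{Introduction}

Let $X$ be a regularly varying random vector in $\R^d$. Then the conditional law
of $X/\|X\|$ given $\|X\|>t$ converges, as $t\to\infty$, to a probability measure
$H$ on the Euclidean unit sphere. This spectral measure describes the dependence
between the extremes of the components. It must be estimated from the few
observations with large norm, which is hard in high dimension unless $H$ has some
structure. \citet{DS} proposed to reduce the dimension by applying PCA to the
re-scaled exceedances; see \citet{CT} for a related method. Their motivation is
the following situation.

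\begin{Hypo}\label{hyp}
The support of $H$ spans a linear subspace of dimension $p<d$.
\end{Hypo}

Under this hypothesis, the best $p$-dimensional subspace has a reconstruction
error that vanishes as the threshold grows. One would therefore like risk bounds
that become smaller when the reconstruction error is small. We establish such
bounds and show that they are sharp. None of our theorems assumes
Hypothesis~\ref{hyp}.

\subsection{Risk bounds for PCA, a brief overview}

For bounded observations, uniform bounds of order $\sqrt{p/k}$ for a sample of
size $k$ go back to \citet{ST} and \citet{BBZ}. \citet{DS} carried them over to
extremes, and \citet{CHS} to extremes in Hilbert spaces; \citet{CSW} give a recent
account. For fixed $d$, \citet{Drees} derived the limit law of the excess risk at
the rate $1/k$, assuming a spectral gap and a bias condition.

Outside extreme value theory several refinements are known. \citet{BBZ} proved a
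relative bound by localization. Its remainder depends on the spectrum of a fourth
moment operator and is in general not of order $p/k$. Matrix Bernstein
inequalities for regularized covariance matrices give relative bounds at the price
of a logarithmic factor \citep{RCR,CMM}. \citet{RW} and \citet{MW} obtained oracle
inequalities under a sub-Gaussian equivalence of moments. That assumption is
restrictive here, because its constant explodes if some direction is visited only
rarely. \citet{EEM} bounded the excess risk by a multiple of its asymptotic value
when there is a gap and the sample is large. Asymptotic expansions for bounded $p$
and growing effective rank are given by \citet{DLH}.

Closest to our results in form is a regret bound from online learning.
\citet{WK} constructed a randomized sequential algorithm with regret at most
$\sqrt{2B\kappa}+\kappa$, where $B$ bounds the total loss of the best subspace and
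\begin{equation}\label{eq:kappa}
  \kappa:=(d-p)\log\frac{d}{d-p}\ \le\ p .
\end{equation}
\citet{NKW} showed that this regret has the optimal order. These results concern a
different algorithm. They do not state a bound for ordinary PCA or for the
deviations of the empirical risk. We shall see that $\kappa$ governs both.

\subsection{Notation and risk minimization setting}

We observe independent copies $X_1,\ldots,X_n$ of $X$ and assume that $\|X\|$ has
a continuous distribution function. For a measurable scaling function
$\omega\ge0$, let $\Theta=\omega(X)X$ and $\Theta_i=\omega(X_i)X_i$. The standard
choice is $\omega(x)=1/\|x\|$. Except in Theorem~\ref{th:heavy}, we require
\begin{equation}\label{eq:bounded}
  \|\Theta\|\le1 .
\end{equation}
Write $\pi_t=\PP\{\|X\|>t\}$ and $N_t=\sum_{i=1}^n\un\{\|X_i\|>t\}$, and let
$\E_t$ be the expectation given $\|X\|>t$. For $1\le k<n$, let $t_{n,k}$ be the
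$(1-k/n)$-quantile of $\|X\|$, and $\hat t_{n,k}$ the $(k+1)$th largest observed
norm.

Fix $1\le p<d$ and put $m:=d-p$. The set of $p$-dimensional subspaces of $\R^d$ is
$\VV_p$, and $\proj_V^\perp$ is the orthogonal projection onto $V^\perp$. The risk
of $V$ is $R_t(V):=\E_t\|\proj_V^\perp\Theta\|^2$. Its empirical versions are
\[
  \hat R_t(V):=\frac1{N_t}\sum_{i=1}^n\|\proj_V^\perp\Theta_i\|^2\un\{\|X_i\|>t\},
  \qquad \bar R_t:=\frac{N_t}{n\pi_t}\hat R_t,
  \qquad R_{n,k}:=\hat R_{\hat t_{n,k}},
\]
with $\hat R_t:=0$ if $N_t=0$. We write $\|\cdot\|_{op}$ and $\|\cdot\|_{HS}$ for
the operator and Hilbert--Schmidt norms, and $\preceq$ for the semidefinite order.

The main finite sample result of \citet[Theorem 3.4]{DS} states that, with
probability at least $1-\delta$ and $x=\log(4/\delta)$,
\begin{equation}\label{eq:DS}
  \sup_{V\in\VV_p}|R_{n,k}(V)-R_{t_{n,k}}(V)|
  \le\sqrt{\frac{(p\wedge m)S}{k}}+\sqrt{\frac{8(1+k/n)x}{k}}+\frac{4x}{3k}.
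\end{equation}
Here $S\le1$, and $S\ge1-k/n$ for the standard scaling. We prove that, with
probability at least $1-\delta$,
\begin{equation}\label{eq:headline}
  \sup_{V\in\VV_p}\Big|\sqrt{R_{n,k}(V)}-\sqrt{R_{\hat t_{n,k}}(V)}\Big|
  \le\sqrt{\frac\kappa k}+\sqrt{\frac1k\log\frac{4\log(16k)}{\delta}} .
\end{equation}
Apart from the confidence term, the deviation at a subspace with risk $r$ is thus
of order $\sqrt{r\kappa/k}+\kappa/k$. For $p\le d/2$ and $r\le p/k$, this is the
square of the order in \eqref{eq:DS}. We also give a version for the threshold
$t_{n,k}$, which contains the order of \eqref{eq:DS} as the case $r=1$.

\subsection{Outline}

Section~\ref{sec:exp} contains the exponential inequality on which the paper
rests. The uniform bounds are derived in Section~\ref{sec:unif}, and the bounds on
the excess risk in Section~\ref{sec:excess}. In Section~\ref{sec:opt} we prove
that the constants and the rate are optimal. A perturbation lemma is proved in the
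Appendix.

\section{An exponential inequality}\label{sec:exp}

In this section, $Z_1,\ldots,Z_N$ are arbitrary independent random vectors in
$\R^d$ with $\E\|Z_i\|^2<\infty$. Let $\eta\in\R$ be such that
$\E\exp(\eta\|Z_i\|^2)<\infty$ for all $i$, which is no restriction if $\eta\le0$.
Define $\psi_\eta(z):=(e^{\eta\|z\|^2}-1)/\|z\|^2$, with $\psi_\eta(0):=\eta$, and
\[
  M_\eta:=\sum_{i=1}^N\Big(\eta Z_iZ_i^\top-\E\big(\psi_\eta(Z_i)Z_iZ_i^\top\big)\Big),
  \qquad G_\eta:=\sup_{V\in\VV_p}\tr(\proj_V^\perp M_\eta).
\]
By Ky Fan's maximum principle, $G_\eta$ is the sum of the $m$ largest eigenvalues
of $M_\eta$. We show that its exponential moments are bounded by those of a gamma
distribution with shape $\kappa$, whatever $N$, $\eta$ and the laws of the $Z_i$.

We use the following consequence of the concavity theorem of \citet{Lieb}; see
\citet[Corollary 3.3]{T12}. If $C$ is a fixed and $Y$ a random symmetric matrix
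such that $\E e^Y$ is finite, then
\begin{equation}\label{eq:lieb}
  \E\tr\exp(C+Y)\le\tr\exp(C+\log\E e^Y).
\end{equation}
The idea of treating sums of eigenvalues by exterior powers and Lieb-type
concavity appears in \citet{Huang}. His bounds, which hold for general summands,
grow with $\log\binom dm$, and the exponent in his tail estimates is divided by
$m$. We avoid both losses by using that the summands have rank one and by
averaging over all exterior powers.

\begin{lemma}\label{lem:det}
For all $s\in[0,1]$ one has $\E\det\big((1-s)I+se^{M_\eta}\big)\le1$.
\end{lemma}

\begin{proof}
For $1\le j\le d$ and a symmetric matrix $A$, define an operator on the exterior
power $\bigwedge^j\R^d$ by
\[
  A^{[j]}(v_1\wedge\cdots\wedge v_j)
  :=\sum_{l=1}^j v_1\wedge\cdots\wedge Av_l\wedge\cdots\wedge v_j .
\]
The map $A\mapsto A^{[j]}$ is linear. If $A$ has eigenvalues $a_1,\ldots,a_d$, the
wedge products of its orthonormal eigenvectors form an orthonormal eigenbasis of
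$A^{[j]}$, with eigenvalues $\sum_{i\in\mathcal I}a_i$, $|\mathcal I|=j$. In
particular, all eigenvalues of $(zz^\top)^{[j]}$ belong to $\{0,\|z\|^2\}$, so that
\[
  \exp\big(\eta(zz^\top)^{[j]}\big)=I+\psi_\eta(z)(zz^\top)^{[j]} .
\]
Let $Y_i:=\eta(Z_iZ_i^\top)^{[j]}$ and $B_i:=\E(\psi_\eta(Z_i)Z_iZ_i^\top)$. Then
\[
  \log\E e^{Y_i}=\log\big(I+B_i^{[j]}\big)\preceq B_i^{[j]} .
\]
Apply \eqref{eq:lieb} to $Y_N,\ldots,Y_1$ in turn, each time conditionally on the
remaining variables. Since $\tr\exp$ is monotone with respect to $\preceq$, we get
\[
  \E\tr\exp\big(M_\eta^{[j]}\big)
  \le\tr\exp\Big(\sum_{i=1}^N\big(\log\E e^{Y_i}-B_i^{[j]}\big)\Big)\le\binom dj .
\]
Now $\tr\exp(M_\eta^{[j]})$ is the $j$th elementary symmetric polynomial in the
eigenvalues of $e^{M_\eta}$. Expanding the determinant therefore yields
\[
  \E\det\big((1-s)I+se^{M_\eta}\big)\le\sum_{j=0}^d\binom dj s^j(1-s)^{d-j}=1.
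  \qedhere
\]
\end{proof}

\begin{theorem}\label{th:gamma}
For all $a\in(0,1)$,
\begin{equation}\label{eq:gamma}
  \E e^{aG_\eta}\le(1-a)^{-\kappa}.
\end{equation}
In particular, $\E G_\eta\le\kappa$ and
$\PP\{G_\eta>\kappa+\sqrt{2\kappa x}+x\}\le e^{-x}$ for all $x>0$.
\end{theorem}

\begin{proof}
Put $b:=m/d$ and $s:=ab$, so that $\kappa=m\log(1/b)$. Let $y_1\ge\cdots\ge y_d$
be the eigenvalues of $M_\eta$. For $j>m$ we use $1-s+se^{y_j}\ge1-s$. For
$j\le m$, the weighted inequality of arithmetic and geometric means gives
\[
  1-s+se^{y_j}=(1-a)\frac{1-s}{1-a}+a\,be^{y_j}
  \ge\Big(\frac{1-s}{1-a}\Big)^{1-a}b^ae^{ay_j}.
\]
Multiply these $d$ inequalities and note that $p+m(1-a)=d(1-ab)$. This shows
$\det((1-s)I+se^{M_\eta})\ge\exp(aG_\eta-c(a))$ with
\[
  c(a):=a\kappa+m(1-a)\log(1-a)-d(1-ab)\log(1-ab).
\]
From $(1-u)\log(1-u)=-u+\sum_{l\ge2}u^l/(l(l-1))$ and
$1-b^{l-1}\le(l-1)\log(1/b)$ we obtain
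\[
  c(a)=a\kappa+m\sum_{l\ge2}\frac{(1-b^{l-1})a^l}{l(l-1)}
  \le\kappa\sum_{l\ge1}\frac{a^l}{l}=-\kappa\log(1-a).
\]
Hence \eqref{eq:gamma} follows from Lemma~\ref{lem:det}.

Jensen's inequality and $a\downarrow0$ give $\E G_\eta\le\kappa$. By Markov's
inequality, with probability at least $1-e^{-x}$,
\[
  G_\eta\le\frac{x-\kappa\log(1-a)}{a}\le\frac xa+\kappa+\frac{\kappa a}{2(1-a)} .
\]
If $a/(1-a)=\sqrt{2x/\kappa}$, the right hand side equals
$\kappa+\sqrt{2\kappa x}+x$.
\end{proof}

\section{Uniform risk bounds}\label{sec:unif}

We treat three ways of thresholding at once. In each of them, an empirical risk
$\hat R$ is compared with $R:=R_t$, and $\ell$ is the effective sample size:
\begin{enumerate}[(a)]
\item $\hat R=R_{n,k}$ and $\ell=k$, conditionally on $\hat t_{n,k}=t$;
\item $\hat R=\hat R_t$ for a fixed $t$, conditionally on $N_t=\ell\ge1$;
\item $\hat R=\bar R_t$ for a fixed $t$, and $\ell=n\pi_t$.
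\end{enumerate}
In (a) and (b), the $\ell$ exceedances, listed in their original order, are
conditionally independent and distributed like $X$ given $\|X\|>t$. We let
$N=\ell$ and denote the re-scaled exceedances by $Z_1,\ldots,Z_N$. In (c), we let
$N=n$ and $Z_i=\Theta_i\un\{\|X_i\|>t\}$. In all cases
\begin{equation}\label{eq:repr}
  \tr(\proj_V^\perp M_\eta)
  =\ell\Big(\eta\hat R(V)-\E_t\big(\psi_\eta(\Theta)\|\proj_V^\perp\Theta\|^2\big)\Big).
\end{equation}
Unconditional versions of our statements follow by integration. For $x>0$ we write
\[
  \eps=\eps(x):=\frac{\kappa+\sqrt{2\kappa x}+x}{\ell}.
\]
The following is our main result. Part (iii) in setting (a) gives
\eqref{eq:headline}.

\begin{theorem}\label{th:main}
Suppose that \eqref{eq:bounded} holds.
\begin{enumerate}[(i)]
\item For every $\eta\in\R$ and $x>0$, with probability at least $1-e^{-x}$,
\[
  \eta\hat R(V)-(e^\eta-1)R(V)\le\eps\qquad\text{for all }V\in\VV_p .
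\]
\item For every $r>0$ and $x>0$, with probability at least $1-2e^{-x}$, all
$V\in\VV_p$ with $R(V)\le r$ satisfy
\[
  -\sqrt{2r\eps}\le\hat R(V)-R(V)\le\sqrt{2r\eps}+\eps/3 .
\]
\item In the settings (a) and (b), for every $\delta\in(0,1)$, with probability at
least $1-\delta$,
\[
  \sup_{V\in\VV_p}\Big|\sqrt{\hat R(V)}-\sqrt{R(V)}\Big|
  \le\sqrt{\frac\kappa\ell}+\sqrt{\frac1\ell\log\frac{4\log(16\ell)}\delta}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(i) By convexity of $u\mapsto e^{\eta u}$, one has $\psi_\eta(z)\le e^\eta-1$ for
$\|z\|\le1$. Thus \eqref{eq:repr} implies
\begin{equation}\label{eq:basic}
  \eta\hat R(V)-(e^\eta-1)R(V)\le G_\eta/\ell,\qquad V\in\VV_p,
\end{equation}
and Theorem~\ref{th:gamma} yields the assertion.

(ii) If $R(V)\le r$, the inequality in (i) gives
$\eta(\hat R(V)-R(V))\le\eps+(e^\eta-1-\eta)r$. Let $w:=\sqrt{2\eps/r}$. For
$\eta=-w$, the bound $e^\eta-1-\eta\le\eta^2/2$ leads to
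\[
  R(V)-\hat R(V)\le\eps/w+rw/2=\sqrt{2r\eps}.
\]
For $\eta=w/(1+w/3)$, the bound $e^\eta-1-\eta\le\eta^2/(2(1-\eta/3))$ leads to
$\hat R(V)-R(V)\le\eps/w+\eps/3+rw/2$.

(iii) Let $w>0$. Since $(1+w)\log(1+w)\le w+w^2/2$, inequality \eqref{eq:basic}
with $\eta=-\log(1+w)$ shows
\begin{equation}\label{eq:lower}
  R(V)\le\Big(1+\frac w2\Big)\hat R(V)+\Big(1+\frac1w\Big)\frac{G_{-\log(1+w)}}{\ell},
  \qquad V\in\VV_p .
\end{equation}
Since $\log(1+w)\ge w/(1+w/2)$, on the event $\{G_{\log(1+w)}\le\ell\eps\}$ it
also shows
\[
  \hat R(V)\le(1+w/2)R(V)+(1/2+1/w)\eps .
\]
Put $J:=1+\lceil\log_4\ell\rceil$ and $x:=\log(2J/\delta)$. For given $V$, let $u$
be the smaller and $v$ the larger of the numbers $\hat R(V),R(V)\in[0,1]$. By a
union bound, with probability at least $1-\delta$,
\[
  v\le u+\eps+\frac{wu}2+\frac\eps w
  \qquad\text{for all }V\in\VV_p,\ w\in\{4^{-j}\ell\eps:0\le j<J\}.
\]
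We claim that $\sqrt v\le\sqrt u+\sqrt{\eps+1/\ell}$ on this event. We may assume
$\eps<1$. Then $w^*:=\sqrt{2\eps/u}\in(0,\infty]$ exceeds $\eps$, and hence the
smallest grid point. If $w^*\le\ell\eps$, some grid point $w$ lies in
$[w^*/2,2w^*]$, and
\[
  \frac{wu}2+\frac\eps w=\sqrt{\frac{u\eps}2}\Big(\frac w{w^*}+\frac{w^*}w\Big)
  \le\frac52\sqrt{\frac{u\eps}2}\le2\sqrt{u\eps}.
\]
Otherwise, $w=\ell\eps$ gives $wu/2+\eps/w\le\sqrt{u\eps/2}+1/\ell$. In both cases
$v\le u+2\sqrt{u\eps}+\eps+1/\ell$, which proves the claim. Finally,
$\ell\eps+1\le(\sqrt\kappa+\sqrt{x+1})^2$, where $x+1=\log(2eJ/\delta)$ and
$2eJ\le2e\log_4(16\ell)\le4\log(16\ell)$.
\end{proof}

\begin{remark}
The bound in (iii) contains no unknown quantity, so it defines a uniform
confidence band for $R$. If $\delta$ is replaced with $\delta/(p(p+1)k(k+1))$ on
the right hand side of \eqref{eq:headline}, the bands hold for all $p$ and $k$
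simultaneously with probability at least $1-\delta$. Both parameters may then be
chosen after inspecting a plot of the empirical risks.
\end{remark}

Next we consider the same difference as in \eqref{eq:DS}. Recall Bernstein's
inequality \citep[Theorem 2.10]{BLM}: a sum $Y$ of independent $[0,1]$-valued
random variables satisfies, for either sign,
\begin{equation}\label{eq:bern}
  \PP\big\{\pm(Y-\E Y)>\sqrt{2x\E Y}+x/3\big\}\le e^{-x}.
\end{equation}

\begin{cor}\label{cor:det}
Suppose that \eqref{eq:bounded} holds, and let $r,x>0$ and $\ell=k$. With
probability at least $1-4e^{-x}$, all $V\in\VV_p$ with $R_{t_{n,k}}(V)\le r$
satisfy
\[
  |R_{n,k}(V)-R_{t_{n,k}}(V)|\le\sqrt{2r\eps}+\frac\eps3+\sqrt{\frac{2x}k}+\frac x{3k}.
\]
\end{cor}

\begin{proof}
We exchange the thresholds as in \citet{DS}. One of the sums $kR_{n,k}(V)$ and
$k\bar R_{t_{n,k}}(V)$ arises from the other by adding $|N_{t_{n,k}}-k|$ terms in
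$[0,1]$. Apply \eqref{eq:bern} to $N_{t_{n,k}}$, and Theorem~\ref{th:main}(ii) in
setting (c).
\end{proof}

\begin{remark}
For $r=1$ the corollary covers all subspaces and gives the order $\sqrt{(p+x)/k}$.
All risks satisfy $R(V)=R(\{0\})-R(V^\perp)$, and the single subspace $\{0\}$ is
handled by \eqref{eq:bern}. So $p$ may be replaced with $p\wedge m$, and we recover
the order of \eqref{eq:DS}. For small $r$, the term $\sqrt{p/k}$ is replaced with
$\sqrt{r\kappa/k}+\kappa/k$.

The remaining term of order $k^{-1/2}$ does not involve $p$ or $d$, and it is
unavoidable when two different thresholds are compared. Indeed, let $\Theta=e_1$ if
$\|X\|>t_{n,k}$ and $\Theta=e_2$ otherwise, where $e_j$ is the $j$th unit vector.
If $e_1\in V$ and $e_2\perp V$, then $R_{t_{n,k}}(V)=0$, while
$R_{n,k}(V)=(k-N_{t_{n,k}})^+/k$. This is why \eqref{eq:headline} refers to
$\hat t_{n,k}$.
\end{remark}

\section{Bounds on the excess risk}\label{sec:excess}

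Let $V^*$ minimize $R$ over $\VV_p$, and let $\hat V$ be a measurable minimizer of
$\hat R$, that is, a subspace picked by PCA. We write $R^*:=R(V^*)$ and
$\EE:=R(\hat V)-R^*$.

\begin{theorem}\label{th:excess}
Under \eqref{eq:bounded}, in each of the settings (a)--(c) and for all $x>0$,
\[
  \E\EE\le\sqrt{\frac{2R^*\kappa}\ell}+\frac\kappa\ell,
  \qquad
  \PP\Big\{\EE>\sqrt{8R^*\eps}+\frac73\eps\Big\}\le2e^{-x}.
\]
\end{theorem}

\begin{proof}
Use \eqref{eq:lower} for $V=\hat V$, together with $\hat R(\hat V)\le\hat R(V^*)$.
Since $\E\hat R(V^*)=R^*$, Theorem~\ref{th:gamma} gives
$\E\EE\le wR^*/2+(1+1/w)\kappa/\ell$. The infimum over $w>0$ is the first bound.

By \eqref{eq:bern} and $x/\ell\le\eps$, we have
$\hat R(V^*)\le u:=R^*+\sqrt{2R^*\eps}+\eps/3$ with probability at least
$1-e^{-x}$. Choose $w=\sqrt{2\eps/u}$ in \eqref{eq:lower}. Then
$R(\hat V)\le u+\sqrt{2u\eps}+\eps$ with probability at least $1-2e^{-x}$, and the
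second bound follows from $\sqrt u\le\sqrt{R^*}+\sqrt{\eps/2}$.
\end{proof}

Thus ordinary PCA attains the same bound in expectation as an online-to-batch
conversion of the algorithm of \citet{WK}, without randomization or a learning
rate.

\begin{remark}
The theorem also controls the limit risk
$R_\infty(V):=\int\|\proj_V^\perp z\|^2\,H(dz)$. Consider the standard scaling, and
let $b(t)\to0$ be the quadratic Wasserstein distance between $H$ and the law of
$\Theta$ given $\|X\|>t$. Minkowski's inequality gives
$|\sqrt{R_t(V)}-\sqrt{R_\infty(V)}|\le b(t)$ for all $V$. Under
Hypothesis~\ref{hyp}, it follows that $R^*\le b(t)^2$ and
$\E R(\hat V)\le(b(t)+\sqrt{\kappa/\ell})^2$. Hence
\[
  \E R_\infty(\hat V)\le\big(2b(t)+\sqrt{\kappa/\ell}\big)^2 .
\]
\end{remark}

\citet{DS} also consider scaling functions for which only
$\|\Theta\|\le c_\omega\|X\|^{1-\beta}$ holds, where $1-\alpha/2<\beta\le1$ and
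$\alpha$ is the index of regular variation. For $\beta<1$ they prove consistency,
but no risk bound. As Theorem~\ref{th:gamma} needs no boundedness for $\eta<0$, it
covers this whole range.

\begin{theorem}\label{th:heavy}
Let $1<\nu\le2$. Instead of \eqref{eq:bounded}, assume that
$\sigma_\nu:=(\E_t\|\Theta\|^{2\nu})^{1/\nu}\in(0,\infty)$. Then, in each of the
settings (a)--(c) and for all $x>0$,
\[
  \PP\Big\{\sup_{V\in\VV_p}\big(R(V)-\hat R(V)\big)>2\sigma_\nu\eps^{1-1/\nu}\Big\}\le e^{-x},
  \qquad
  \E\EE\le2\sigma_\nu\Big(\frac\kappa\ell\Big)^{1-1/\nu}.
\]
\end{theorem}

\begin{proof}
For $y>0$ one has $1-(1-e^{-y})/y\le\min(1,y)\le y^{\nu-1}$. Therefore
$-\psi_{-w}(z)\ge w-w^\nu\|z\|^{2\nu-2}$ for $w>0$, and \eqref{eq:repr} yields
\[
  \sup_{V\in\VV_p}\big(R(V)-\hat R(V)\big)\le\frac{G_{-w}}{\ell w}+w^{\nu-1}\sigma_\nu^\nu .
\]
The first assertion follows from Theorem~\ref{th:gamma} with
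$w=\eps^{1/\nu}/\sigma_\nu$. Moreover, $\EE$ is at most this supremum plus the
centered variable $\hat R(V^*)-R^*$. Take expectations and
$w=(\kappa/\ell)^{1/\nu}/\sigma_\nu$.
\end{proof}

For the scalings just described, there is always some $\nu\in(1,2]$ with
$2\nu(1-\beta)<\alpha$. By Karamata's theorem, $t^{2(\beta-1)}\sigma_\nu$ then
stays bounded as $t\to\infty$. So the standardized excess risk $t^{2(\beta-1)}\EE$
has expectation $O((p/\ell)^{1-1/\nu})$.

\medskip

We return to \eqref{eq:bounded} and determine the excess risk when there is a
spectral gap. Let $\Sigma:=\E_t\Theta\Theta^\top$ have eigenvalues
$\lambda_1\ge\cdots\ge\lambda_d$ and orthonormal eigenvectors $f_1,\ldots,f_d$, and
suppose $\gamma:=\lambda_p-\lambda_{p+1}>0$. Put
$\hat\Sigma:=\ell^{-1}\sum_iZ_iZ_i^\top$ and
\[
  W:=\Big(\sum_{i\le p<j}\frac{(f_j^\top\hat\Sigma f_i)^2}{\lambda_i-\lambda_j}\Big)^{1/2},
  \qquad
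  \Psi:=\sum_{i\le p<j}\frac{\E_t\big((f_i^\top\Theta)^2(f_j^\top\Theta)^2\big)}{\lambda_i-\lambda_j}.
\]
Since $f_j^\top\Sigma f_i=0$ for $i\ne j$, we have $\E W^2=\Psi/\ell$. Moreover,
$\Psi\le R^*/\gamma$.

Following the idea of \citet{RW}, we weight the perturbation by the distances of
the eigenvalues from the gap. Let $c:=(\lambda_p+\lambda_{p+1})/2$ and
$A:=\sum_j|\lambda_j-c|f_jf_j^\top$. The next lemma is deterministic and is proved
in the Appendix.

\begin{lemma}\label{lem:pert}
If $\|A^{-1/2}(\hat\Sigma-\Sigma)A^{-1/2}\|_{op}\le\zeta\le1/2$, then
\begin{equation}\label{eq:twosided}
  \frac{W^2}{(1+2\zeta)^2}\le\EE\le\frac{W^2}{(1-\zeta)^2}.
\end{equation}
\end{lemma}

\begin{theorem}\label{th:gap}
Assume \eqref{eq:bounded} and $\gamma>0$ in setting (a) or (b). For
$0<\zeta\le1/2$ let
$\delta_\zeta:=8\lambda_p^{-1}\exp(-\ell\zeta^2\gamma^2/(9\lambda_p))$. Then
\eqref{eq:twosided} holds with probability at least $1-\delta_\zeta$, and
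\[
  \frac{\Psi}{(1+2\zeta)^2\ell}-\frac{\delta_\zeta}\gamma
  \le\E\EE\le\frac{\Psi}{(1-\zeta)^2\ell}+\delta_\zeta .
\]
\end{theorem}

\begin{proof}
We use Theorem 7.7.1 of \citet{T15}. It states that independent centered symmetric
matrices with $Y_i\preceq LI$ and $\sum_i\E Y_i^2\preceq U$ satisfy
\[
  \PP\Big\{\lambda_{\max}\Big(\sum_iY_i\Big)\ge\zeta\Big\}
  \le\frac{4\tr U}{v}\exp\Big(-\frac{\zeta^2/2}{v+L\zeta/3}\Big),\qquad v:=\|U\|_{op},
\]
for $\zeta\ge\sqrt v+L/3$. For smaller $\zeta>0$ the right hand side is at least
$4/e$, so the bound remains true.

Take $Y_i=\pm\ell^{-1}A^{-1/2}(Z_iZ_i^\top-\Sigma)A^{-1/2}$. Because
$\|A^{-1/2}Z_i\|^2\le2/\gamma$, we may choose $L=2/(\gamma\ell)$ and
$U=LA^{-1}\Sigma$. The ratio $\lambda_j/|\lambda_j-c|$ is largest for $j=p$. Hence
$v=4\lambda_p/(\gamma^2\ell)$, and $\tr\Sigma\le1$ gives $\tr U/v\le1/\lambda_p$.
As $\gamma\le\lambda_p$, we also have
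$2(v+L\zeta/3)\le9\lambda_p/(\gamma^2\ell)$. So the condition of
Lemma~\ref{lem:pert} fails with probability at most $\delta_\zeta$.

The bounds on the expectation follow from $\E W^2=\Psi/\ell$, $\EE\le1$ and
$W^2\le\|\hat\Sigma\|_{HS}^2/\gamma\le1/\gamma$.
\end{proof}

\begin{remark}
Theorem~\ref{th:gap} is a finite sample counterpart, at the observed threshold, of
the limit theorem of \citet{Drees}. It needs no bias condition and does not involve
$d$. It also remains informative under Hypothesis~\ref{hyp} with the standard
scaling, where the limit law degenerates: then $\gamma$ has a positive limit, and
$\E\EE$ is at most $4R^*/(\gamma k)=o(1/k)$ plus an exponentially small term. For
comparison, the finite sample bound of \citet{EEM} at confidence level $1-\delta$
is one-sided and equals a large multiple of $\Psi/(\ell\delta)$.
\end{remark}

\section{Optimality of the bounds}\label{sec:opt}

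In this section $\omega(x)=1/\|x\|$, and $\|X\|$ is standard Pareto distributed.
The least favorable examples will have spectral measures concentrated on the axes,
as in the case of asymptotically independent components.

We begin with the constants in Theorem~\ref{th:main}. With independent standard
exponential variables $E_i$, define
\[
  \Gamma_{p,d}:=\sum_{i=m}^{d-1}\frac miE_i .
\]

\begin{proposition}\label{prop:coupon}
For $y>0$ and $dy/m\le k<n$, there is a regularly varying vector $X$ such that
$R=R_t$ does not depend on $t$ and
\[
  \PP\big\{\exists V\in\VV_p:\ R_{n,k}(V)=0,\ R(V)=y/k\big\}
  \ge\PP\{\Gamma_{p,d}>y\}-\frac{(dy/m)^2}{k}.
\]
\end{proposition}

\begin{proof}
Let $\Theta$ be independent of $\|X\|$, equal to each of $e_1,\ldots,e_{d-1}$ with
probability $y/(mk)$, and equal to $e_d$ otherwise. If $m$ of the vectors
$e_1,\ldots,e_{d-1}$ do not occur among the $k$ re-scaled exceedances, their
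orthogonal complement $V$ has the required properties.

The total count of these $d-1$ vectors is binomial. By Le Cam's inequality, its law
is within total variation distance $(dy/m)^2/k$ of the Poisson law with the same
mean. Given the total, the allocation is uniform. Up to the same error, the $d-1$
counts are therefore independent Poisson variables with mean $y/m$.

The probability that at least $m$ of these Poisson variables vanish equals the
probability that the $m$th largest of $d-1$ independent standard exponential
variables exceeds $y/m$. By R\'enyi's representation, this order statistic is
distributed like $\Gamma_{p,d}/m$.
\end{proof}

\begin{cor}\label{cor:const}
Let $c_1,c_2,c_3\ge0$ be absolute constants.
\begin{enumerate}[(i)]
\item If Theorem~\ref{th:main}(i) remains true with
$\ell\eps=c_1\kappa+c_2\sqrt{2\kappa x}+c_3x$, then $c_1\ge1$ and $c_3\ge1$. If
moreover $c_1=1$, then $c_2\ge1$.
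\item If Theorem~\ref{th:main}(iii) remains true when the two terms of the bound
are multiplied by $c_1$ and $c_2$, then $c_1\ge1$ and $c_2\ge1$.
\end{enumerate}
\end{cor}

\begin{proof}
Since $\Gamma_{p,d}\ge E_m$, we have $\PP\{\Gamma_{p,d}>y\}\ge e^{-y}$. The mean of
$\Gamma_{p,d}$ is at least $\kappa$, and its variance does not exceed its mean. So
$\PP\{\Gamma_{p,d}>a\kappa\}\to1$ for every $a<1$, along any sequence $(p,d)$ with
$\kappa\to\infty$.

(i) Given $y>\ell\eps$, choose $\eta<0$ with $(1-e^\eta)y>\ell\eps$. The event in
Proposition~\ref{prop:coupon} then violates the inequality of
Theorem~\ref{th:main}(i). Letting $k\to\infty$ and then $y\downarrow\ell\eps$, we
find
\[
  \PP\{\Gamma_{p,d}>c_1\kappa+c_2\sqrt{2\kappa x}+c_3x\}\le e^{-x}.
\]
Now $\kappa\to\infty$ shows $c_1\ge1$, and $x\to\infty$ shows $c_3\ge1$. As
$d\to\infty$, $\kappa$ tends to $p$, and $\Gamma_{p,d}$ converges in law to a sum
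of $p$ independent standard exponential variables. If $c_1=1$, the central limit
theorem for $p\to\infty$ therefore gives $1-\Phi(c_2\sqrt{2x})\le e^{-x}$ for all
$x>0$, with $\Phi$ the standard normal distribution function. This forces
$c_2\ge1$.

(ii) On the event in Proposition~\ref{prop:coupon}, the supremum is at least
$\sqrt{y/k}$. If $c_1^2<a<1$, take $d=2p\to\infty$, $y=a\kappa$,
$k=\lceil y^3\rceil$ and $\delta=1/2$. The probability of the event tends to one,
while the bound equals $(c_1+o(1))\sqrt{\kappa/k}$. If $c_2<1$, fix $p$ and $d$,
and take $y\to\infty$, $k=\lceil e^{2y}\rceil$ and $\delta=e^{-y}/2$. The
probability eventually exceeds $\delta$, while the bound equals
$(c_2+o(1))\sqrt{y/k}$. Both cases are contradictory.
\end{proof}

Finally, we show that no estimator improves on the rate in
Theorem~\ref{th:excess}, even if it uses the whole sample. A uniformly random
subspace has expected risk $m/d$. Hence $R^*\le m/d$ always holds, and the rate is
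of interest only for $\kappa/k\le m/d$. The grouping of the axes in the proof is
modeled on the regret lower bounds of \citet{NKW}; we combine it with an
Assouad-type testing argument.

\begin{theorem}\label{th:minimax}
Let $2\le p<d$, $0\le r\le m/d$, $k<n$ and $\kappa/k\le m/d$, and put
$t=t_{n,k}=n/k$. For every $\VV_p$-valued estimator $\tilde V$ based on
$X_1,\ldots,X_n$, there is a regularly varying law with standard Pareto norm and
$R^*=\min_{V\in\VV_p}R_t(V)\le r$ such that
\[
  \E R_t(\tilde V)-R^*\ge\frac1{160}\Big(\sqrt{\frac{r\kappa}k}+\frac\kappa k\Big).
\]
\end{theorem}

\begin{proof}
Let $q:=(p-1)\wedge m$ and $b:=\lceil p/q\rceil\ge2$. Then $q(b-1)\le p-1$, and
\begin{equation}\label{eq:qlogb}
  q\log b\ge\kappa/3 .
\end{equation}
Indeed, if $q=m$, then $b^2\ge b+1\ge d/m$. Otherwise $q=p-1\ge\kappa/2$, and
$\log2>2/3$. Define
\[
  \rho:=\kappa/k,\qquad\sigma:=r\vee\rho,\qquad h:=\sigma/(6q),\qquad
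  \vartheta:=\sqrt{\rho/\sigma}\in(0,1].
\]
For both possible values of $q$, the bound $\sigma\le m/d$ implies $(p+q)h\le1$.

Split $\{1,\ldots,p+q\}$ into blocks $B_1,\ldots,B_q$ of size $b$ and a set $B_0$
of size $p-q(b-1)\ge1$. For $\mathbf j=(j_1,\ldots,j_q)\in B_1\times\cdots\times B_q$,
define a law $Q_{\mathbf j}$ on the unit vectors as follows. It gives mass
$(1-\vartheta)h$ to each $e_{j_l}$ and mass $h$ to the other vectors in the blocks.
The remaining mass is shared equally among the $e_j$, $j\in B_0$, each of which
receives at least $h$. Given $\|X\|$, let $\Theta$ have law $Q_{\mathbf j}$ if
$\|X\|>t$, and let $\Theta=e_1$ otherwise.

The matrix $\Sigma$ is diagonal with entries $s_j:=Q_{\mathbf j}\{e_j\}$. The $p$
largest of them are indexed by
$\mathcal T:=\{1,\ldots,p+q\}\setminus\{j_1,\ldots,j_q\}$. Hence
$R^*=(1-\vartheta)\sigma/6\le r$, because $\vartheta=1$ if $\sigma>r$.

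The numbers $w_j:=\|\proj_{\tilde V}^\perp e_j\|^2\in[0,1]$ sum to $m$. With
$s:=(1-\vartheta/2)h$, we thus have
\[
  R_t(\tilde V)-R^*=\sum_{j\in\mathcal T}(s_j-s)w_j+\sum_{j\notin\mathcal T}(s-s_j)(1-w_j),
\]
and all summands are nonnegative. Let $\hat\jmath_l$ maximize $w_j$ over $B_l$. If
$\hat\jmath_l\ne j_l$, then $w_{\hat\jmath_l}+1-w_{j_l}\ge1$. Therefore
\begin{equation}\label{eq:assouad}
  R_t(\tilde V)-R^*\ge\frac{\vartheta h}2\sum_{l=1}^q\un\{\hat\jmath_l\ne j_l\}.
\end{equation}

Fix $l$ and all coordinates of $\mathbf j$ except $j_l$. Let $\bar Q$ be the
average of $Q_{\mathbf j}$ over $j_l\in B_l$. Then
\[
  \chi^2(Q_{\mathbf j},\bar Q)=h\vartheta^2\,\frac{1-1/b}{1-\vartheta/b}\le\frac\rho{6q}.
\]
Let $\bar\PP$ be the law of the sample when $\bar Q$ replaces $Q_{\mathbf j}$, and
let $L_j$ be the likelihood ratio with respect to $\bar\PP$ when $j_l=j$. As
$\pi_t=k/n$, inequality \eqref{eq:qlogb} gives
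\[
  \int L_j^2\,d\bar\PP\le\Big(1+\frac kn\,\frac\rho{6q}\Big)^n\le e^{\kappa/(6q)}\le\sqrt b .
\]
By the Cauchy--Schwarz inequality, the average probability of $\hat\jmath_l=j_l$ is
\[
  \frac1b\sum_{j\in B_l}\int_{\{\hat\jmath_l=j\}}L_j\,d\bar\PP
  \le b^{-3/4}\sum_{j\in B_l}\bar\PP\{\hat\jmath_l=j\}^{1/2}\le b^{-1/4}\le2^{-1/4}.
\]
Averaging \eqref{eq:assouad} over $\mathbf j$, we find some $\mathbf j$ for which
the expected excess risk is at least
\[
  (1-2^{-1/4})\frac{q\vartheta h}2=\frac{1-2^{-1/4}}{12}\sqrt{\rho\sigma}
  \ge\frac{1-2^{-1/4}}{24}\big(\sqrt{r\rho}+\rho\big).
\]
The last constant exceeds $1/160$.
\end{proof}

By Theorem~\ref{th:excess} in setting (c), PCA applied to the exceedances over $t$
attains this lower bound up to an absolute factor, for all these values of $p$,
$d$, $k$ and $r$.

\section{Appendix: Proof of Lemma \ref{lem:pert}}

We represent $\hat V$ as a graph over $V^*$, as is classical in perturbation
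theory. The first step is in the spirit of the $\tan2\theta$ theorem of \citet{DK}.

Work in the basis $f_1,\ldots,f_d$, with blocks of sizes $p$ and $m$, and write
\[
  \Sigma-cI=\begin{pmatrix}A_1&0\\0&-A_2\end{pmatrix},\qquad
  B:=\hat\Sigma-cI=\begin{pmatrix}B_1&D^\top\\D&-B_2\end{pmatrix}.
\]
By assumption, $(1-\zeta)A_i\preceq B_i\preceq(1+\zeta)A_i$ for $i=1,2$, and
$\|A_2^{-1/2}DA_1^{-1/2}\|_{op}\le\zeta$. So $B$ has $p$ positive and $m$ negative
eigenvalues. It is positive definite on $\hat V$, and negative definite both on
$\hat V^\perp$ and on $\{0\}\times\R^m$. Hence $\hat V=\{(u,Tu):u\in\R^p\}$ for
some $m\times p$ matrix $T$. The invariance of $\hat V$ under $B$ means that
\begin{equation}\label{eq:riccati}
  D=TB_1+B_2T+TD^\top T .
\end{equation}

Let $T=\sum_l\tau_lv_lu_l^\top$ be a singular value decomposition with
$\tau_l>0$, and put
\[
  b_l:=v_l^\top Du_l,\qquad g_l:=u_l^\top A_1u_l+v_l^\top A_2v_l,\qquad
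  h_l:=u_l^\top B_1u_l+v_l^\top B_2v_l .
\]
Then $h_l\ge(1-\zeta)g_l>0$ and $|b_l|\le\zeta g_l/2$. Equation \eqref{eq:riccati}
gives $b_l(1-\tau_l^2)=\tau_lh_l$, so $b_l$ and $1-\tau_l^2$ are nonzero and have
the same sign. The quadratic form of $B$ is positive at $(u_l,\tau_lv_l)\in\hat V$
and negative at $(-\tau_lu_l,v_l)\in\hat V^\perp$. Subtracting the two values, we
get $(1-\tau_l^2)h_l+4\tau_lb_l>0$. The common sign is thus positive, and
\begin{equation}\label{eq:tau}
  \tau_lh_l\le b_l,\qquad\tau_l\le\frac{\zeta}{2(1-\zeta)}\le\zeta .
\end{equation}

For $m\times p$ matrices $K=(K_{ji})_{i\le p<j}$ define a norm by
\[
  |K|^2:=\|KA_1^{1/2}\|_{HS}^2+\|A_2^{1/2}K\|_{HS}^2
  =\sum_{i\le p<j}(\lambda_i-\lambda_j)K_{ji}^2 .
\]
Then $|T|^2=\sum_l\tau_l^2g_l$. The vectors $(u_l,\tau_lv_l)/\sqrt{1+\tau_l^2}$,
together with an orthonormal basis of $\ker T\times\{0\}$, form an orthonormal
basis of $\hat V$. Computing the risk in this basis gives
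$\EE=\sum_lg_l\tau_l^2/(1+\tau_l^2)$, and so
\begin{equation}\label{eq:ET}
  \EE\le|T|^2\le(1+\zeta^2)\EE .
\end{equation}
By \eqref{eq:tau} and the Cauchy--Schwarz inequality,
\[
  (1-\zeta)|T|^2\le\sum_l\tau_l^2h_l\le\sum_l\tau_lb_l=\tr(D^\top T)\le W|T| .
\]
Thus $|T|\le W/(1-\zeta)\le2W$, which proves the upper bound in
\eqref{eq:twosided}.

For the lower bound, let $K_{ji}:=D_{ji}/(\lambda_i-\lambda_j)$. Then $|K|=W$,
$\tr(K^\top D)=W^2$ and $K=\int_0^\infty e^{-sA_2}De^{-sA_1}\,ds$. For unit vectors
$u$ and $v$,
\[
  |v^\top Ku|\le\zeta\int_0^\infty\|A_2^{1/2}e^{-sA_2}v\|\,\|A_1^{1/2}e^{-sA_1}u\|\,ds
  \le\zeta/2,
\]
because the square of each factor integrates to $1/2$. Consequently
\[
  \tr(K^\top TD^\top T)\le\zeta\,\|A_2^{1/2}T\|_{HS}\,\|K\|_{op}\,\|TA_1^{1/2}\|_{HS}
  \le\frac{\zeta^2}4|T|^2\le\frac{\zeta^2}2W|T| .
\]
Moreover, $(K,T)\mapsto\tr(K^\top(TB_1+B_2T))$ is an inner product whose squared
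norm is at most $(1+\zeta)|\cdot|^2$. Multiplying \eqref{eq:riccati} by $K^\top$
and taking traces therefore gives $W^2\le(1+\zeta+\zeta^2/2)W|T|$. With
\eqref{eq:ET} and $\zeta\le1/2$, we conclude
\[
  W\le\Big(1+\frac{5\zeta}4\Big)\Big(1+\frac\zeta4\Big)\sqrt\EE\le(1+2\zeta)\sqrt\EE,
\]
which is the lower bound in \eqref{eq:twosided}.\qed

\end{document}
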